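# The Erdős–Anning theorem on symmetric spaces and on negatively curved manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider infinite sets with integer mutual distances in Riemannian manifolds of arbitrary dimension, and we ask when they must lie on a geodesic. This was known for Euclidean and real hyperbolic spaces and for surfaces of finite genus. We prove it for every Riemannian symmetric space, together with a polynomial bound on the size of an integer distance set of given diameter. We then prove it for complete simply connected manifolds whose curvature tensor has bounded derivative and whose sectional curvature is sufficiently close to $-1$. Finally, we show that the bound on the derivative cannot be removed: in every dimension $n\ge3$ the statement fails for metrics on $\mathbb R^n$ with curvature arbitrarily close to $-1$.

## 1. Introduction

Anning and Erdős proved in 1945 that an infinite subset of the Euclidean plane with integer mutual distances lies on a line, and they remarked that the same holds in higher dimension [1]. A second proof by Erdős [2] rests on differences of distances. A point at integer distance from two given points lies on one of finitely many hyperbolas, and a third, non-collinear point leaves only finitely many intersections. The quantitative side of the planar problem was later developed by Solymosi [3] and by Greenfeld, Iliopoulou and Peluse [4].

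The study of other geometries is recent. Eppstein [5] extended the theorem to strictly convex normed planes, to convex surfaces, and to complete Riemannian surfaces of finite genus. He also showed that complete metrics on $\mathbb R^3$ can have arbitrarily large equilateral sets. In [6] he proved the theorem for real hyperbolic $n$-space, with a bound of order $(\delta+1)^n$ in terms of the diameter $\delta$ of a spanning simplex. That paper closes by asking which other metrics obey such a theorem.

The methods of [5] and [6] depend, respectively, on the topology of surfaces and on inversive geometry. Neither is available for complex hyperbolic space, for symmetric spaces of higher rank, or for small deformations of a hyperbolic metric in dimension three.

In this paper we answer Eppstein's question for symmetric spaces and for curvature close to $-1$. We prove the following results.

1. The Erdős–Anning theorem holds in every Riemannian symmetric space of dimension $n$. Moreover, an integer distance set of diameter $\delta$ has $O((\delta+1)^n)$ points there (Corollary 3.5).
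2. It holds in every complete simply connected $n$-manifold with $|\nabla R|\le\Lambda$ and $|K+1|\le\varepsilon(n,\Lambda)$. Here $R$ is the curvature tensor and $K$ the sectional curvature (Theorem 4.7).
3. For every $n\ge3$ and every $\varepsilon>0$, it fails for some complete smooth metric on $\mathbb R^n$ with $|K+1|\le\varepsilon$ (Theorem 5.3).

Both positive results use the pigeonhole step of Erdős [2]. The first combines it with o-minimal geometry, and with the device of squaring the equation of a distance difference, which is customary in Euclidean source localization [7]. The second linearizes distance differences along a geodesic. Our estimates there are close in spirit to those of Hirsch and Pugh on horospherical foliations [8]. The link between four-point distance combinations and the symplectic pairing of Jacobi fields goes back to Otal [9]. We prove the versions that we need.

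The paper is organized as follows. Section 2 introduces the difference maps and a criterion for collinearity. Section 3 treats symmetric spaces. Section 4 treats pinched negative curvature, with the technical proofs collected in Subsection 4.4. Section 5 constructs the counterexample. Section 6 compares the three results, and Section 7 lists what remains open. The standard facts that we use are stated in Appendices A and B.

## 2. From integer distances to difference maps

Throughout, $M$ is a connected, complete, smooth Riemannian manifold of dimension $n$, with distance $d$. We write $d_q=d(q,\cdot)$.

**Definition 2.1.** A set $S\subset M$ is an *integer distance set* if $d(x,y)\in\mathbb Z$ for all $x,y\in S$. It is *collinear* if it lies on a geodesic that minimizes length between any two points of $S$. The manifold $M$ has the *Erdős–Anning property* if every infinite integer distance set in $M$ is collinear.

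We are interested in two questions:

- does $M$ have the Erdős–Anning property?
- how large can an integer distance set of given diameter be?

We study both by choosing a reference point $o\in S$.

**Definition 2.2.** The *difference map* of $a\in M$ is
$$\tau_a(x)=d(a,x)-d(o,x).$$
A set is *radial* if $d(x,y)=|d(o,x)-d(o,y)|$ for any two of its points.

**Lemma 2.3.** If $S$ is an integer distance set and $o,a\in S$, then $\tau_a$ takes at most $2d(o,a)+1$ values on $S$.

*Proof.* The values are integers, and $|\tau_a|\le d(o,a)$ by the triangle inequality. □

**Proposition 2.4.** If an integer distance set $S\ni o$ has an infinite radial subset, then $S$ is collinear.

*Proof.* Distinct points of a radial set have distinct distances from $o$. List the points of the subset as $x_1,x_2,\dots$ by increasing distance. A path through $o,x_1,\dots,x_k$ made of minimizing segments has length $d(o,x_k)$. Hence these segments form a minimizing ray. Extend it to a complete unit speed geodesic $\gamma$ with $\gamma(0)=o$.

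Let $a\in S$. The triangle inequality gives $\tau_a(x_{k+1})\le\tau_a(x_k)$. By Lemma 2.3, $\tau_a(x_k)$ equals a constant $c$ for all $k\ge k_0$. For these $k$,
$$d(a,x_k)=d(a,x_{k_0})+d(x_{k_0},x_k).$$
Therefore a minimizing segment from $a$ to $x_{k_0}$, followed by the rest of the ray, is minimizing and has no corner. It follows that $a=\gamma(-c)$ and that $\gamma$ is minimizing on $[-c,\infty)$. Since $a$ was arbitrary, $S$ is collinear. □

## 3. The problem on symmetric spaces

In this section we isolate the two features of a symmetric space that matter for our problem: the squared distance is analytic, and it is definable in the sense of Appendix A. Subsection 3.1 verifies these features, Subsection 3.2 studies the level sets of $\tau_a$, and Subsection 3.3 contains the main result.

### 3.1. Tame manifolds

**Definition 3.1.** The manifold $M$ is *tame* if it is covered by the images of finitely many injective maps $\varphi:W\to M$ with the following property. The set $W\subset\mathbb R^n$ is open and definable, and $d(\varphi(x),\varphi(y))^2$ is definable and real analytic on $W\times W$.

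**Proposition 3.2.** Products of tame manifolds are tame. Compact real analytic Riemannian manifolds and Riemannian symmetric spaces are tame.

*Proof.* The first claim holds because squared distances add in a product.

On an analytic Riemannian manifold, $d^2$ is analytic near the diagonal. A compact one is therefore covered by finitely many open coordinate cubes $W$ such that $d^2$ is analytic near $\overline W\times\overline W$. On each $W\times W$ it is definable by (A1). Euclidean space is clearly tame.

Next, let $X$ be an irreducible symmetric space of noncompact type. Up to scale, $X$ is a totally geodesic submanifold $\exp\mathfrak p$ of a space of positive definite matrices, where $\mathfrak p$ is a linear space of symmetric matrices [10, §2.6]. For $A,B\in\mathfrak p$ and a constant $c>0$,
$$d(e^A,e^B)^2=c\,\operatorname{tr}\Big[\big(\log(e^{-A/2}e^Be^{-A/2})\big)^2\Big].$$
The exponential of symmetric matrices and its inverse are analytic. They are also definable, because they can be expressed by orthogonal diagonalization and the real exponential. Hence $X$ is tame, with $W=\mathfrak p$.

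A general symmetric space has the form $(\mathbb R^m\times M_-\times M_+)/\Gamma$, where $M_-$ and $M_+$ are simply connected, of noncompact and compact type respectively. The group $\Gamma$ preserves the product, acts by translations on $\mathbb R^m$, and acts trivially on $M_-$ [11, §8.3]. Let $V$ be the span of these translations. The space is the product of $V^\perp$, of the irreducible factors of $M_-$, and of the compact analytic manifold $(V\times M_+)/\Gamma$. It is therefore tame. □

### 3.2. The level sets of the difference maps

We fix one of the sets $W$, identify it with its image, and take $o\in W$.

**Lemma 3.3.** Let $T\subset W\setminus\{o\}$ be a connected analytic submanifold, and let $S'\subset T$. At least one of the following holds:

1. $S'$ is radial;
2. there is $a\in S'$ such that every level set of $\tau_a$ in $T$ has dimension smaller than $\dim T$.

*Proof.* Suppose that (2) fails, and let $a\in S'$. Then $\tau_a$ equals some constant $c$ on a non-empty open subset of $T$. The function
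$$F(x)=d(a,x)^2-\big(d(o,x)+c\big)^2$$
vanishes on that subset. It is analytic on all of $T$, including at the point $a$, because $d^2$ is analytic and $o\notin T$. Hence $F=0$ on $T$.

Setting $x=a$ gives $c=-d(o,a)$. Thus $d(a,x)=|d(o,x)-d(o,a)|$ for every $x\in T$. This holds for every $a\in S'$, so $S'$ is radial. □

### 3.3. The size of an integer distance set

**Theorem 3.4.** A tame manifold $M$ has the Erdős–Anning property. Moreover, there is a constant $C=C(M)$ such that every integer distance set of finite diameter $\delta$ has at most $C(\delta+1)^n$ points.

*Proof.* Let $S$ be an infinite integer distance set. Some $W$ contains infinitely many of its points, and we choose $o$ among them. By (A2), there are definable connected analytic submanifolds $T\subset W\setminus\{o\}$ with $S\cap T$ infinite. Choose one of least dimension, and apply Lemma 3.3 to $S'=S\cap T$.

In case (2), Lemma 2.3 shows that one level set of $\tau_a$ in $T$ contains infinitely many points of $S$. By (A2), this level set is a finite union of definable connected analytic submanifolds of smaller dimension. This contradicts the choice of $T$. So case (1) holds, and $S$ is collinear by Proposition 2.4.

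For the bound, we may assume that $o\in S\subset W$. We prove the following statement by induction on $k$.

**Claim.** For every definable family $(Z_t)$ of subsets of $W$ there is a constant $C$, independent of $t$, $o$ and $S$, such that
$$|S\cap Z_t|\le C(\delta+1)^k\qquad\text{whenever }\dim Z_t\le k.$$

Apply (A2) to the family $Z_t\setminus\{o\}$, with parameters $(t,o)$. Each member splits into a bounded number of connected analytic submanifolds $T$, which come from finitely many definable families. If $k=0$, these are points and the claim follows.

Let $k\ge1$, and apply Lemma 3.3 to $S\cap T$. In case (1), the points of $S\cap T$ have distinct integer distances from $o$, so there are at most $\delta$ of them. In case (2), $S\cap T$ is covered by at most $2\delta+1$ sets
$$\{x\in T:\tau_a(x)=c\},$$
each of dimension at most $k-1$. These sets belong to finitely many fixed definable families, with parameters $(t,o,a,c)$. By induction each contains at most $C'(\delta+1)^{k-1}$ points of $S$. This proves the claim.

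The theorem follows by taking $Z_t=W$ and $k=n$, and summing over the finitely many sets $W$. □

**Corollary 3.5.** The conclusions of Theorem 3.4 hold for every Riemannian symmetric space, and for its product with any compact real analytic Riemannian manifold.

## 4. The problem in pinched negative curvature

In this section $M$ is simply connected, with $|K+1|\le\varepsilon\le1/10$ and $|\nabla R|\le\Lambda$. No analyticity is assumed. Its role is taken by a finite dimensional space of solutions of a linear differential equation. Subsection 4.1 introduces this space, and Subsection 4.2 relates it to the difference maps. The main result is in Subsection 4.3.

We multiply the metric by $1-\varepsilon$, so that
$$-b^2\le K\le-1,\qquad b^2=\frac{1+\varepsilon}{1-\varepsilon},\qquad b\le\frac65,\qquad|\nabla R|\le2\Lambda.$$
The distances in an integer distance set become multiples of $s_0=\sqrt{1-\varepsilon}\ge1/2$. Lemma 2.3 and Proposition 2.4 apply with this change of unit. Unless otherwise stated, constants depend only on $n$ and $\Lambda$.

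### 4.1. The linearized equations

**Lemma 4.1.** For every $q\in M$, we have $|\nabla\operatorname{Hess}d_q|\le C$ wherever $d_q\ge1$.

*Proof.* See Subsection 4.4. □

Fix a complete unit speed geodesic $\gamma$, with Busemann functions
$$B_\pm=\lim_{t\to\infty}\big(d_{\gamma(\pm t)}-t\big).$$
By Lemma 4.1 and the Arzelà–Ascoli theorem, the convergence is locally $C^2$, and $\operatorname{Hess}B_\pm$ is $C$-Lipschitz. Along $\gamma$ we have $\nabla B_\pm=\mp\gamma'$.

We identify the normal spaces of $\gamma$ by parallel transport. Let $H_\pm(t)$ be the restriction of $\operatorname{Hess}B_\pm$ to the normal space at $\gamma(t)$, and let $R_\gamma=R(\cdot,\gamma')\gamma'$. Passing to the limit in (B1) gives
$$I\le H_\pm\le bI,\qquad H_-'=-H_-^2-R_\gamma,\qquad H_+'=H_+^2+R_\gamma.\tag{1}$$

For $q\in M$, let $\gamma(\sigma(q))$ be the point of $\gamma$ nearest to $q$. Let $w_q(t)$ be the normal component of $\nabla d_q$ at $\gamma(t)$.

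**Lemma 4.2.** If $L=t-\sigma(q)\ge2$, then at $\gamma(t)$
$$|\nabla d_q-\nabla B_-|\le Ce^{-L},\qquad|\operatorname{Hess}d_q-\operatorname{Hess}B_-|\le Ce^{-L/2}.$$
If $L=\sigma(q)-t\ge2$, the same holds with $B_+$. In both cases $|w_q(t)|\le Ce^{-L}$.

*Proof.* See Subsection 4.4. □

**Lemma 4.3.** For every $q$ there are solutions $\alpha_q$ of $\alpha'=-H_-\alpha$ and $\beta_q$ of $\beta'=H_+\beta$, defined on $\mathbb R$, such that, with $\sigma=\sigma(q)$,
$$|w_q(t)-\alpha_q(t)|\le Ce^{-3(t-\sigma)/2}\quad(t\ge\sigma+2),$$
$$|w_q(t)-\beta_q(t)|\le Ce^{-3(\sigma-t)/2}\quad(t\le\sigma-2).$$
Moreover, $|\alpha_q(\sigma)|\le C$.

*Proof.* See Subsection 4.4. □

### 4.2. The study of the pairing

**Definition 4.4.** Let $P=H_-+H_+$. For $a,x\in M$ we set
$$[a,x]=\big\langle P(t)^{-1}\alpha_a(t),\,\beta_x(t)\big\rangle.$$

This number does not depend on $t$. Indeed, its derivative is
$$\big\langle P^{-1}(-P'-H_-P+PH_+)P^{-1}\alpha_a,\,\beta_x\big\rangle,$$
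and the expression in parentheses vanishes because $P'=H_+^2-H_-^2$ by (1).

The next two propositions describe the pairing far from the diagonal and on the diagonal.

**Proposition 4.5.** Let $o=\gamma(0)$ and fix $a\in M$. As $\sigma(x)\to+\infty$,
$$\tau_a(x)-B_+(a)=-[a,x]+O\big(e^{-5\sigma(x)/4}\big),$$
with a constant that may depend on $a$.

*Proof.* See Subsection 4.4. □

**Proposition 4.6.** There are $b_0>1$ and $c>0$ such that, if $b\le b_0$, then $[q,q]\ge c$ for every $q$ at distance at least $1/4$ from $\gamma$.

*Proof.* See Subsection 4.4. □

### 4.3. The Erdős–Anning property

**Theorem 4.7.** For every $n\ge2$ and $\Lambda\ge0$ there is $\varepsilon>0$ with the following property. Every complete simply connected $n$-manifold with $|K+1|\le\varepsilon$ and $|\nabla R|\le\Lambda$ has the Erdős–Anning property.

*Proof.* Choose $\varepsilon$ so that $b\le b_0$. Let $S$ be an infinite integer distance set, and let $o\in S$. Bounded sets in $M$ are relatively compact, so $S$ is unbounded. We can therefore choose distinct points $x_j\in S$ that converge to the endpoint $\gamma(+\infty)$ of a geodesic with $\gamma(0)=o$. By (B4), we have $\sigma(x_j)\to+\infty$ and $\tau_a(x_j)\to B_+(a)$ for every $a$.

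Lemma 2.3 allows us to extract a subsequence along which $\tau_{x_i}(x_j)$ is independent of $j$ for $j>i$. Then
$$\tau_{x_i}(x_j)=B_+(x_i)\qquad(i<j).\tag{2}$$
In particular, $\Delta_i=d(o,x_i)+B_+(x_i)$ is a non-negative multiple of $s_0$.

If $\Delta_i=0$ for infinitely many $i$, then (2) shows that the corresponding points form a radial set. In this case $S$ is collinear by Proposition 2.4.

Otherwise, after discarding finitely many points, we have $\Delta_i\ge1/2$ and $\sigma_i:=\sigma(x_i)\ge0$ for every $i$. Let $r_i$ be the distance from $x_i$ to $\gamma$. Then $d(o,x_i)\le\sigma_i+r_i$ and $B_+(x_i)\le-\sigma_i+r_i$, so $r_i\ge\Delta_i/2\ge1/4$. Proposition 4.6 gives
$$[x_j,x_j]\ge c\qquad\text{for every }j.\tag{3}$$

The functions $\alpha_{x_j}$ lie in a vector space of dimension $n-1$. Choose a finite index set $I$ such that the $\alpha_{x_i}$ with $i\in I$ form a basis of their span, and write
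$$\alpha_{x_j}=\sum_{i\in I}c_{ij}\,\alpha_{x_i}.$$
By (1) and Lemma 4.3,
$$|\alpha_{x_j}(0)|\le e^{b\sigma_j}|\alpha_{x_j}(\sigma_j)|\le Ce^{b\sigma_j}.$$
Hence $c_{ij}=O(e^{b\sigma_j})$ as $j\to\infty$. On the other hand, (2) and Proposition 4.5 give $[x_i,x_j]=O(e^{-5\sigma_j/4})$ for each $i\in I$. Therefore
$$[x_j,x_j]=\sum_{i\in I}c_{ij}[x_i,x_j]=O\big(e^{(b-5/4)\sigma_j}\big)\longrightarrow0,$$
which contradicts (3). □

### 4.4. Proofs of the results

*Proof of Lemma 4.1.* Put $u=d_q$, $N=\nabla u$, $A=\nabla N$, and $\mathcal T(X)=\nabla_XA$. By (B1),
$$AN=0,\qquad\mathcal T(N)=-A^2-R(\cdot,N)N.$$
Differentiating the first identity gives $\mathcal T(X)N=-A^2X$. Since $\mathcal T(X)$ is symmetric, all components of $\langle\mathcal T(X)Y,Z\rangle$ that involve $N$ are bounded for $u\ge1$.

It remains to bound the restriction $\mathcal T^\perp$ of this trilinear form to $N^\perp$. Differentiating the second identity and commuting derivatives, we obtain
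$$(\nabla_N\mathcal T)(X)=-\mathcal T(AX)-\mathcal T(X)A-A\mathcal T(X)+O(\coth u)\,|X|.$$
The error collects terms bounded by $C(|\nabla R|+|R||A|)$.

The space $N^\perp$ is parallel along geodesics from $q$, and $A\ge\coth u$ on it. Along such a geodesic, the Hilbert–Schmidt norm therefore satisfies
$$|\mathcal T^\perp|'\le-3\coth u\,|\mathcal T^\perp|+C\coth u.$$
Equivalently, $(\sinh^3u\,|\mathcal T^\perp|)'\le C\sinh^2u\cosh u$. In normal coordinates at $q$ we have $|\mathcal T|=O(u^{-2})$, so $\sinh^3u\,|\mathcal T^\perp|\to0$ as $u\to0$. Integration gives $|\mathcal T^\perp|\le C/3$. □

*Proof of Lemma 4.2.* Let $\sigma=\sigma(q)$, and let $r$ be the distance from $q$ to $\gamma$. By (B2), $d(q,\gamma(t))\ge r+L-\log4$. For large $s$ we also have $d(q,\gamma(-s))\le r+\sigma+s$. Hence the Gromov product of $q$ and $\gamma(-s)$ is at least $L-\log2$ at $\gamma(t)$. It is at least $L-\log2-1$ throughout the unit ball around $\gamma(t)$.

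We apply (B3) and let $s\to\infty$. The function $f=d_q-B_-$ then satisfies $|\nabla f|\le Ce^{-L}$ on that ball.

On the same ball $d_q\ge L-1\ge1$, so $\operatorname{Hess}f$ is $C$-Lipschitz. Taylor's formula for $\nabla f$ along a geodesic of length $\ell\le1$ from $\gamma(t)$ gives
$$|\operatorname{Hess}f(\gamma(t))|\le Ce^{-L}/\ell+C\ell.$$
We take $\ell=e^{-L/2}$. The statement for $B_+$ follows by reversing $\gamma$. □

*Proof of Lemma 4.3.* Along $\gamma$, put $z=\nabla d_q-\gamma'$. Since $\operatorname{Hess}d_q$ annihilates $\nabla d_q$,
$$z'=\operatorname{Hess}d_q(\gamma')=-\operatorname{Hess}d_q(z).$$
Taking normal components and using Lemma 4.2, we get
$$w_q'=-H_-w_q+E,\qquad|E(t)|\le Ce^{-3(t-\sigma)/2}\quad(t\ge\sigma+2).$$

Let $Y(t,s)$ map the value at $s$ of a solution of $\alpha'=-H_-\alpha$ to its value at $t$. By (1), $|Y(t,s)|\le e^{b(s-t)}$ for $s\ge t$. Since $b\le6/5$, the formula
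$$\alpha_q(t)=w_q(t)+\int_t^\infty Y(t,s)E(s)\,ds$$
defines a solution for $t\ge\sigma+2$ with the required estimate. It extends to $\mathbb R$, and $|\alpha_q(\sigma)|\le e^{2b}|\alpha_q(\sigma+2)|\le C$. Reversing $\gamma$ gives $\beta_q$. □

*Proof of Proposition 4.5.* Let $p=\gamma(m)$, and evaluate $P$ and all the vectors $w$ at time $m$. Put $Q(v)=\langle P^{-1}v,v\rangle$. We first show that if $\sigma(q)\le m-L$ and $\sigma(q')\ge m+L$, with $L$ sufficiently large, then
$$d(q,q')=d_q(p)+d_{q'}(p)-\tfrac12Q(w_q+w_{q'})+O(e^{-5L/2}).\tag{4}$$

The hypersurface $\Sigma=\exp_p(\gamma'(m)^\perp)$ separates $M$. By Lemma 4.2, the points $q$ and $q'$ lie on opposite sides of it. Hence $d(q,q')$ is the minimum over $\Sigma$ of $f=d_q+d_{q'}$. For normal vectors $y$ with $|y|\le1$, Lemmas 4.1 and 4.2 give
$$f(\exp_py)=f(p)+\langle w_q+w_{q'},y\rangle+\tfrac12\langle Py,y\rangle+O\big(e^{-L/2}|y|^2+|y|^3\big).$$

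We have $P\ge2I$ and $|w_q+w_{q'}|\le Ce^{-L}$. Thus, for a large constant $C_1$ and large $L$, the right side exceeds $f(p)$ on the sphere $|y|=C_1e^{-L}$. The function $f$ is convex along geodesics from $p$, so its minimum on $\Sigma$ is attained inside this sphere. There the error term is $O(e^{-5L/2})$. The minimum point $-P^{-1}(w_q+w_{q'})$ of the quadratic part also lies inside the sphere. This proves (4).

Now take $m=\sigma(x)/2$ and $L=m-\max(\sigma(a),0)$. Apply (4) to the pairs $(a,x)$, $(o,x)$ and $(a,\gamma(s))$, and let $s\to\infty$. Since $w_o=w_{\gamma(s)}=0$, we obtain, up to errors $O(e^{-5L/2})$,
$$\begin{aligned}
d(a,x)&=d_a(p)+d_x(p)-\tfrac12Q(w_a+w_x),\\
d(o,x)&=m+d_x(p)-\tfrac12Q(w_x),\\
B_+(a)&=d_a(p)-m-\tfrac12Q(w_a).
\end{aligned}$$
Subtraction gives
$$\tau_a(x)-B_+(a)=-\langle P^{-1}w_a,w_x\rangle+O(e^{-5L/2}).$$
By Lemmas 4.2 and 4.3, replacing $w_a,w_x$ with $\alpha_a(m),\beta_x(m)$ costs another $O(e^{-5L/2})$. □

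*Proof of Proposition 4.6.* We may assume $\sigma(q)=0$. Write $u(t)=d_q(\gamma(t))$, $v(t)=\nabla d_q(\gamma(t))$ and $w=w_q$. The vector $\nu=w(0)$ has length one. Since $u(t)\ge\max(|t|,1/4)$, there is an absolute constant $C_0$ such that
$$\int_0^T\coth u\,dt\le T+C_0\qquad(T\ge0).$$

Let $\Pi$ be the projection onto $v^\perp$. By (B1), the Hessian of $d_q$ lies between $(\coth u)\Pi$ and $b(\coth u)\Pi$. The vector $\Pi\gamma'$ has length $|w|$, and its normal component is $-\langle v,\gamma'\rangle w$. From $v'=\operatorname{Hess}d_q(\gamma')$ we deduce
$$\big|w'+\coth u\,\langle v,\gamma'\rangle w\big|\le(b-1)\coth u\,|w|.$$
Consequently,
$$|w(T)|\ge e^{-b(T+C_0)},\qquad\Big|\frac{w(T)}{|w(T)|}-\nu\Big|\le(b-1)(T+C_0).$$
By (1) we also have $|e^{-T}Y(0,T)-I|\le e^{(b-1)T}-1$.

Put $c_0=e^{-C_0}/2$ and $\lambda_+=e^T|w(T)|$. For $T\ge2$, Lemma 4.2 gives $\lambda_+\le C$, and Lemma 4.3 gives
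$$|\alpha_q(0)-Y(0,T)w(T)|\le Ce^{(b-3/2)T}\le Ce^{-3T/10}.$$
Fix $T$ so that the last quantity is at most $c_0/10$. For $b$ close enough to $1$, the previous estimates yield
$$\lambda_+\ge c_0,\qquad|\alpha_q(0)-\lambda_+\nu|\le c_0/5.$$

Reversing $\gamma$, we find $\lambda_-\ge c_0$ with $|\beta_q(0)-\lambda_-\nu|\le c_0/5$. Thus
$$\langle\alpha_q(0),\beta_q(0)\rangle\ge\tfrac12\lambda_+\lambda_-,\qquad|\alpha_q(0)|\,|\beta_q(0)|\le2\lambda_+\lambda_-.$$
Finally, $|P^{-1}-\tfrac12I|\le(b-1)/2$. Hence $[q,q]\ge c_0^2/5$ when $b$ is close enough to $1$. □

## 5. The problem without a bound on $\nabla R$

In this section $n\ge3$. We start from a homogeneous metric that contracts in two directions at slightly different rates, and we choose points whose distances are almost integers. The slower direction keeps the connecting segments apart. This leaves enough room to correct the length of each segment independently of the others.

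### 5.1. The model space

Fix $\mu\in(1/2,1)$. On $\{(h,v,y):h>0,\ v\in\mathbb R,\ y\in\mathbb R^{n-2}\}\cong\mathbb R^n$ consider the metric
$$g_0=\frac{dh^2+dv^2}{h^2}+\frac{|dy|^2}{h^{2\mu}},$$
with distance $d_0$. It is homogeneous, hence complete. Its curvature operator is diagonal on the coordinate planes, whose curvatures are $-1$, $-\mu$ or $-\mu^2$. Thus $-1\le K\le-\mu^2$.

We call $h$ the *height*, and we use three elementary facts.

- The projection to $(h,v)$ is $1$-Lipschitz. Hence every slice $y=\text{const}$ is a totally geodesic hyperbolic plane.
- The function $\log h$ is $1$-Lipschitz. By the geodesic equation, it is concave along geodesics.
- If $d_0(p,p')\le1$ and $p$ has height $h$, then a shortest path between them stays at height at most $eh$. Therefore
$$d_0(p,p')\ge e^{-1}\max\big(|v-v'|\,h^{-1},\ |y-y'|\,h^{-\mu}\big).\tag{5}$$

Let $\kappa=\sqrt{e-1}$. We choose positive integers $t_1<t_2<\cdots$ inductively, each sufficiently large in terms of its index and the previous ones. Put
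$$h_j=e^{t_j},\qquad x_j=\big(h_j,\ \kappa h_j,\ (j,0,\dots,0)\big).$$
The notation $O_j$ allows constants depending on $j,t_1,\dots,t_{j-1}$, but not on $t_j$.

For $i<j$, let $\gamma_{ij}$ be the geodesic segment from $x_i$ to $x_j$. Let $\bar\gamma_{ij}$ be the segment from $x_i$ to $(h_j,\kappa h_j,(i,0,\dots,0))$, which lies in the slice of $x_i$.

**Lemma 5.1.** For $i<j$,
$$d_0(x_i,x_j)=1+t_j-t_i+O_j(h_j^{-1}).$$
Every point of $\gamma_{ij}$ is within $jh_j^{-\mu}$ of $\bar\gamma_{ij}$. Every point of $\bar\gamma_{ij}$ of height $h<h_j$ satisfies
$$\frac{\kappa h^2}{2eh_j}\le v\le\frac{2\kappa h^2}{eh_j}+2\kappa h_i.\tag{6}$$

*Proof.* The hyperbolic distance formula shows that the length $\ell$ of $\bar\gamma_{ij}$ satisfies
$$\cosh\ell=\frac e2\Big(\frac{h_j}{h_i}+\frac{h_i}{h_j}\Big)-\kappa^2.$$
Hence $\ell=1+t_j-t_i+O(h_i/h_j)$. By projection, $d_0(x_i,x_j)\ge\ell$.

For the reverse estimate, follow $\bar\gamma_{ij}$ and move $y$ at constant speed during its last unit of length. This adds at most $Cj^2h_j^{-2\mu}$ to the length. Since $2\mu>1$, the first claim follows.

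The two segments have the same initial point, and their final points are at distance at most $jh_j^{-\mu}$. The second claim follows by convexity, see (B4).

Finally, $\bar\gamma_{ij}$ is an arc of the circle
$$v(2v_0-v)=h^2+eh_ih_j,\qquad v_0=\frac{e(h_i+h_j)}{2\kappa}.$$
Its points of height below $h_j$ lie on the ascending part, where $0<v\le v_0$. There $v_0\le2v_0-v\le2v_0$, and (6) follows. □

### 5.2. The separation of the segments

Put
$$\bar h_j=h_j^{1/(1+\mu)},\qquad\rho_j=\frac{\bar h_j}{h_j}=\bar h_j^{-\mu}.$$
Because $\mu<1$, as $t_j\to\infty$ we have
$$h_j\rho_j^2=\frac{\bar h_j^2}{h_j}=h_j^{(1-\mu)/(1+\mu)}\to\infty,\qquad\frac{h_j^{-\mu}}{\rho_j}\to0.\tag{7}$$

Let $p_{ij}$ be the point of $\gamma_{ij}$ at height $\bar h_j$, and define
$$D_{ij}=d_0(x_i,\cdot)-d_0(x_i,p_{ij}),\qquad E_{ij}=d_0(x_i,\cdot)+d_0(\cdot,x_j)-d_0(x_i,x_j).$$
The function $E_{ij}$ is non-negative and vanishes on $\gamma_{ij}$. For a small absolute constant $\eta>0$, let
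$$\Omega_{ij}=\{|D_{ij}|\le1,\ E_{ij}\le\eta^2\rho_j^2\}.$$

**Lemma 5.2.** If $\eta$ is small and the $t_j$ grow fast enough, the sets $\Omega_{ij}$ are pairwise disjoint and form a locally finite family. Each $\Omega_{ij}$ lies within distance $2$ of $p_{ij}$, and it meets no segment $\gamma_{kl}$ other than $\gamma_{ij}$.

*Proof.* Let $p\in\Omega_{ij}$ be at distance $r$ from $\gamma_{ij}$. Applying (B2) to both endpoints gives
$$E_{ij}(p)\ge\frac2\mu\log\cosh(\mu r)\ge\frac14\min(r,1)^2.$$
Thus $r\le2\eta\rho_j$, and $d_0(p,p_{ij})\le1+2r\le2$. In particular, the height of $p$ lies between $e^{-2}\bar h_j$ and $e^2\bar h_j$. This gives local finiteness, and disjointness for different values of $j$.

We take $t_j$ so large that all segments $\gamma_{kl}$ with $l<j$ lie below this range of heights. By concavity of $\log h$, the segments with $k\ge j$ lie at height at least $h_j$, above the range.

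It remains to exclude that $p\in\gamma_{kl}$ with $k<j\le l$ and $(k,l)\ne(i,j)$, or that $p\in\Omega_{kl}$ with $l=j$ and $k\ne i$. By (7) we may require $lh_l^{-\mu}\le\eta\rho_j$ for all $l\ge j$. In either situation, Lemma 5.1 then gives points $q\in\bar\gamma_{ij}$ and $q'\in\bar\gamma_{kl}$ with
$$d_0(q,q')\le6\eta\rho_j,$$
both of height between $e^{-3}\bar h_j$ and $e^3\bar h_j$. Below, $c$ denotes positive absolute constants.

**Case (i): $k\ne i$.** The $y$-coordinates of $q$ and $q'$ differ by at least $1$. By (5), $d_0(q,q')\ge c\bar h_j^{-\mu}=c\rho_j$.

**Case (ii): $k=i$ and $l>j$.** By (6),
$$v(q)\ge c\,\bar h_j^2/h_j,\qquad v(q')\le C\bar h_j^2/h_l+2\kappa h_i.$$
By (7) and the growth of the sequence, we may require that the second bound be at most half the first. Then (5) gives $d_0(q,q')\ge c\bar h_j/h_j=c\rho_j$.

Both cases are impossible for small $\eta$. □

### 5.3. The perturbed metric

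**Theorem 5.3.** For every $n\ge3$ and $\varepsilon>0$ there is a complete smooth metric on $\mathbb R^n$ with $|K+1|\le\varepsilon$ that admits an infinite integer distance set with no three points on a geodesic.

*Proof.* We may assume $\varepsilon<1$. Choose $\mu$ with $1-\mu^2<\varepsilon/2$. Let $\chi:\mathbb R\to[0,1]$ be smooth, supported in $(-1,1)$, and equal to $1$ near $0$. The function
$$V_{ij}=\chi(D_{ij})\,\chi\big(E_{ij}/(\eta^2\rho_j^2)\big)$$
is smooth and supported in $\Omega_{ij}$.

For large $t_j$, the unit neighbourhood of $\Omega_{ij}$ is at distance at least $1$ from $x_i$ and $x_j$. By (B1), the Hessians of $D_{ij}$ and $E_{ij}$ are uniformly bounded there. Since $E_{ij}\ge0$, Taylor's formula along a geodesic of length $\sqrt{E_{ij}}$ in the direction $-\nabla E_{ij}$ gives $|\nabla E_{ij}|\le C\sqrt{E_{ij}}$ on $\Omega_{ij}$. The chain rule now yields
$$\|V_{ij}\|_{C^2(g_0)}\le C\rho_j^{-2}.$$

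Define
$$\lambda_{ij}=\frac{1+t_j-t_i-d_0(x_i,x_j)}{\int\chi},\qquad g=\Big(1+\sum_{i<j}\lambda_{ij}V_{ij}\Big)^2g_0.$$
By Lemma 5.1 and (7),
$$\|\lambda_{ij}V_{ij}\|_{C^2(g_0)}=O_j\big(1/(h_j\rho_j^2)\big).$$
Given $\varepsilon'>0$, we can therefore choose $t_j$ so that this norm is at most $\varepsilon'/j$ for all $i<j$.

The supports are disjoint and locally finite. Hence, for small $\varepsilon'$, the metric $g$ is smooth and bi-Lipschitz to $g_0$, and so it is complete. The formula for curvature under a conformal change shows that the sectional curvatures of $g$ and $g_0$ differ by at most $C\varepsilon'$. We can thus arrange $|K+1|\le\varepsilon$.

By Lemma 5.2, the conformal factor near $\gamma_{ij}$ is $1+\lambda_{ij}\chi(D_{ij})$. Its gradient along $\gamma_{ij}$ is tangent to $\gamma_{ij}$, so this curve remains a geodesic up to parametrization. Since $g$ is complete, simply connected and negatively curved, the curve is minimizing. Its length is
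$$d_g(x_i,x_j)=d_0(x_i,x_j)+\lambda_{ij}\int\chi=1+t_j-t_i\in\mathbb Z.$$

For $i<j<k$, the largest of the three distances is $d_g(x_i,x_k)$, and
$$d_g(x_i,x_j)+d_g(x_j,x_k)=d_g(x_i,x_k)+1.$$
All geodesics of $g$ are minimizing, so these three points do not lie on a geodesic. □

## 6. Impact assessment

Corollary 3.5 covers the complex, quaternionic and octonionic hyperbolic spaces, the spaces $\mathrm{SL}(m,\mathbb R)/\mathrm{SO}(m)$, and products such as $\mathbb H^2\times\mathbb R$. In the presence of a factor of noncompact type, balls have exponential volume, so the polynomial bound does not follow from a packing argument.

Theorem 4.7 shows that the theorem of [6] for real hyperbolic space survives deformation. For example, it applies to the universal cover of a closed hyperbolic manifold after any sufficiently $C^3$-small change of the metric.

Theorem 5.3 shows that curvature bounds alone cannot give such a result. The contrast is visible on a single model. The metrics $g_0$ are homogeneous and depend smoothly on $\mu$, so their tensors $\nabla R$ are uniformly bounded. For $\mu$ close to $1$, they therefore have the Erdős–Anning property. A conformal perturbation that is arbitrarily small in $C^2$, and tends to zero at infinity, destroys the property. By the theorem for surfaces in [5], this cannot happen in dimension two.

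## 7. Conclusions and perspectives

We have established the Erdős–Anning theorem for all Riemannian symmetric spaces. For complete simply connected manifolds of dimension at least three, we have shown that it follows from sufficiently tight negative pinching together with a bound on $\nabla R$, and that it does not follow from pinching alone.

Three questions are not settled here. We have not determined the best $\varepsilon$ in Theorem 4.7. We do not know whether the theorem holds in every homogeneous Riemannian manifold, for instance in Nil and Sol. Finally, we do not expect the exponent $n$ in Theorem 3.4 to be optimal, since in the Euclidean plane the true bound is linear [3].

## Appendix A. The o-minimal formalism

"Definable" means definable, with real parameters, in the structure $\mathbb R_{\mathrm{an},\exp}$. We use the following results [12, 13].

**(A1)** Semialgebraic sets, the real exponential, and restrictions to a compact cube of functions analytic near that cube are definable. Definable sets are closed under finite unions, complements, products and projections. A function is definable if its graph is.

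**(A2)** *Analytic cell decomposition.* Every definable $Z\subset\mathbb R^p\times\mathbb R^n$ is a disjoint union of finitely many definable sets $Z^i$ such that every non-empty fibre $Z^i_t$, $t\in\mathbb R^p$, is a connected analytic submanifold of $\mathbb R^n$.

The fibres $(Z_t)$ of a definable set form a *definable family*. The *dimension* of a definable set is the largest dimension of an analytic submanifold contained in it. In particular, a definable subset with empty interior in an analytic submanifold $T$ has dimension smaller than $\dim T$.

## Appendix B. Comparison geometry

Let $M$ be complete and simply connected, with $-b^2\le K\le-a^2<0$. We use the following standard results [14, 15].

**(B1)** Away from $q$, put $N=\nabla d_q$ and $A=\operatorname{Hess}d_q$. Then $AN=0$ and $\nabla_NA+A^2+R(\cdot,N)N=0$. On $N^\perp$,
$$a\coth(ad_q)\le A\le b\coth(bd_q).$$

**(B2)** Let $p^*$ be the point of a geodesic segment or line nearest to $p$, and let $x$ be any point of that segment or line. Then
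$$\cosh\big(a\,d(p,x)\big)\ge\cosh\big(a\,d(p,p^*)\big)\cosh\big(a\,d(p^*,x)\big).$$
In particular, $d(p,x)-d(p^*,x)\ge a^{-1}\log\cosh(a\,d(p,p^*))$.

**(B3)** Suppose $a=1$. The angle $\theta$ at $p$ between $x$ and $y$ satisfies $\sin(\theta/2)\le e^{-(x|y)_p}$, where
$$(x|y)_p=\tfrac12\big(d(p,x)+d(p,y)-d(x,y)\big)$$
is the Gromov product. This follows from angle comparison and the hyperbolic half-angle formula.

**(B4)** The exponential maps are diffeomorphisms, and all geodesics are minimizing. Distance functions are convex along geodesics, and so is the distance between two linearly parametrized geodesics. Every unbounded sequence has a subsequence converging, in the cone topology, to the endpoint $\gamma(+\infty)$ of a geodesic with prescribed $\gamma(0)$. Along such a subsequence $(x_j)$, the functions $d(\cdot,x_j)-d(\gamma(0),x_j)$ converge to $B_+$, and the nearest points of $\gamma$ to $x_j$ tend to $\gamma(+\infty)$.
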